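\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem*{THEA}{Theorem A}
\newtheorem*{THEB}{Theorem B}
\newtheorem*{THEC}{Theorem C}
\newtheorem{PROP}{Proposition}
\newtheorem{LEM}{Lemma}
\newtheorem{COR}{Corollary}
\theoremstyle{remark}
\newtheorem{REM}{Remark}

\def\a{\alpha}
\def\bt{\beta}
\def\Ga{\Gamma}
\def\lbd{\lambda}
\def\eps{\varepsilon}
\def\EE{\mathbb{E}}
\def\rl{\mathbb{R}}
\def\L{\mathbf{L}}
\def\M{\mathbf{M}}
\def\S{\mathbf{S}}
\def\U{\mathbf{U}}
\def\V{\mathbf{V}}
\def\X{\mathbf{X}}
\def\Y{\mathbf{Y}}
\def\Z{\mathbf{Z}}
\def\lr{\prec_{lr}}
\def\cx{\prec_{cx}}
\def\elaw{\stackrel{d}{=}}

\begin{document}

\title{Likelihood ratio and convex orderings for stable laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Z_\a$ be the standard positive $\a$-stable random variable. T.~Simon showed that the family $(1-\a)(\a/\Z_\a)^{\a/(1-\a)}$ is stochastically decreasing in $\a$. We prove that it decreases for the likelihood ratio order, with the same optimal constants, and that the corresponding sign rule fails for minors of order four. We also characterize the convex order between any two one-sided branches of strictly stable laws raised to a common real power, and the likelihood ratio order between dilations of Mittag-Leffler random variables. Applications are given to pointwise bounds on stable densities, to unequal powers of $\Z_\a$, and to a conjecture of Simon on stable branches.
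\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

For $\a\in(0,1]$, let $\Z_\a$ be the positive random variable with Laplace transform $e^{-\lbd^\a}$, and let $\M_\a=\Z_\a^{-\a}$ be the associated Mittag-Leffler random variable. One has
\begin{equation}\label{momM}
\EE[\M_\a^s]=\frac{\Ga(1+s)}{\Ga(1+\a s)},\qquad \Re s>-1,
\end{equation}
see (2.6.20) in \cite{Z}. We put $\M_0=\L$, the unit exponential random variable. A second distinguished power of $\Z_\a$ is
$$\Y_\a=(1-\a)\,\a^{\frac{\a}{1-\a}}\,\Z_\a^{-\frac{\a}{1-\a}},\qquad 0<\a<1.$$
This family extends continuously in law by $\Y_0=\L$ and $\Y_1=\S$, where $\S$ is the log-stable random variable with moments $(s/e)^s$, $s>0$.

In order to compare $\Z_\a$ with Fr\'echet laws, Simon \cite{S2} proved three theorems on these families. By his Theorem A, the variables $\Y_\a$ decrease with $\a$ for the stochastic order and, once divided by their means, increase for the convex order. By his Theorem B, $\Ga(1+\a)\M_\a$ decreases for the convex order on $[1/2,1]$. His Theorem C compares $\M_\a$ with $\L$ for both orders. Ferreira and Simon \cite{FS2} have since extended the second result to $(0,1)$. Related orderings appear in \cite{BSV} for fractional extreme laws and in \cite{HSW} for free stable laws.

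We improve on these three theorems in two directions: we compare densities rather than distribution functions, and we allow all strictly stable laws. If $X,Y$ have positive continuous densities $f_X,f_Y$ on $(0,\infty)$, we write $X\lr Y$ when $f_X/f_Y$ is non-increasing. This likelihood ratio order implies the hazard rate, reversed hazard rate and stochastic orders - see Chapter 1 in \cite{SS}. As usual, $X\cx Y$ means that $\EE[\varphi(X)]\le\EE[\varphi(Y)]$ for every convex $\varphi$. Let $f_\a$ be the density of $\Y_\a$.

\begin{THEA}
For every $0\le\bt<\a\le1$, the ratio $f_\a/f_\bt$ is strictly decreasing on $(0,\infty)$, from $+\infty$ to $\sqrt{\bt/\a}$. In particular, for $0<\bt<\a<1$,
$$\S\;\lr\;(1-\a)\a^{\frac{\a}{1-\a}}\Z_\a^{\frac{-\a}{1-\a}}\;\lr\;(1-\bt)\bt^{\frac{\bt}{1-\bt}}\Z_\bt^{\frac{-\bt}{1-\bt}}\;\lr\;\L.$$
\end{THEA}

The constants cannot be improved, since by \cite{S2} they are already optimal for the stochastic order. In the language of \cite{Ka}, the kernel $f_\a(x)$ is reverse regular of order two. One might expect this to hold at every order, but we will see that it fails at order four. We have not decided the case of order three.

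Our second result concerns the random variables
$$\X_{\a,\rho}=\left(\frac{\Z_{\a\rho}}{\Z_\rho}\right)^{\rho},\qquad \a>0,\quad 0<\rho\le 1\wedge\frac1\a,\quad(\a,\rho)\ne(1,1),$$
where the quotient is independent. By (3.3.16) in \cite{Z}, a strictly $\a$-stable random variable with positivity parameter $\rho$, conditioned to be positive, is distributed as a multiple of $\X_{\a,\rho}$. The family also contains $\M_\rho=\X_{1/\rho,\rho}$ for every $\rho\in(0,1)$. By (\ref{momM}),
\begin{equation}\label{momX}
\EE[\X_{\a,\rho}^s]=\frac{\Ga(1+s)\,\Ga(1-s/\a)}{\Ga(1+\rho s)\,\Ga(1-\rho s)}\cdot
\end{equation}
This moment is finite exactly for $-1<s<\a$, except that the lower bound disappears if $\rho=1$ and the upper bound disappears if $\a\rho=1$. For $q\neq0$, set
$$h_q(\a,\rho)=\Ga(1+1/\a)\;\frac{\sin(\pi\rho)}{\pi\rho}\;\EE[\X_{\a,\rho}^q]^{1/q}.$$

\begin{THEB}
Let $X=\X_{\a,\rho}$ and $X'=\X_{\a',\rho'}$, and let $q\ne0$ be any real number such that $\EE[X^q]$ and $\EE[X'^q]$ are finite. Then
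\begin{equation}\label{cxq}
\frac{X^q}{\EE[X^q]}\;\cx\;\frac{X'^q}{\EE[X'^q]}
\end{equation}
if and only if both of the following conditions hold:
$$\text{\rm(i)}\quad \a\ge\a'\ \text{ or }\ \a\rho=1;\qquad\qquad\text{\rm(ii)}\quad h_q(\a,\rho)\le h_q(\a',\rho').$$
\end{THEB}

For $q=1$ the criterion is trigonometric:
$$h_1(\a,\rho)=\frac{\sin^2(\pi\rho)}{\pi\a\rho^2\sin(\pi/\a)}\cdot$$
The orderings of $\Ga(1+\rho)\M_\rho$ in \cite{S2,FS2} are the case $q=\a\rho=\a'\rho'=1$. Those can be read off a multiplicative factorization, whereas no factorization exists between distinct laws when (ii) is an equality.

Last, we ask whether the stochastic comparison of $\M_\a$ with $\L$ can be strengthened as in Theorem A. Here the constants change, and a threshold appears. Set $\kappa_\a=\Ga(1-\a)/\Ga(1-2\a)$.

\begin{THEC}
For every $0\le\bt<\a<1$ and $c>0$, one has
$$c\,\M_\a\;\lr\;\M_\bt\quad\Longleftrightarrow\quad \a<1/2\ \text{ and }\ c\le\kappa_\a/\kappa_\bt.$$
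\end{THEC}

The case $\bt=0$ also follows from the log-concavity of the density of $\M_\a$ for $\a\le 1/2$, which is proved in \cite{FS1}.

All three proofs differentiate a Mellin transform with respect to the parameters. Section 2 gathers the factorizations that we need. The theorems are proved in Sections 3, 4 and 5, and Section 6 contains the applications.

\smallskip
\noindent{\bf Conventions and notation.} Products of random variables are independent, and $\psi=\Ga'/\Ga$. The \emph{transform} of a function $g$ on $\rl$ is $\hat g(s)=\int e^{sx}g(x)\,dx$, and similarly for measures. We write $X\preceq Y$ if $Y\elaw X\times W$ for some positive $W$. By Jensen's inequality, this implies $X^q/\EE[X^q]\cx Y^q/\EE[Y^q]$ whenever these means are finite.

\section{Factorizing powers of stable random variables}

We parametrize $\Y_\a$ by $t=\a/(1-\a)$, so that
\begin{equation}\label{momY}
\EE[\Y_\a^s]=\left(\frac{t^t}{(t+1)^{t+1}}\right)^{s}\frac{\Ga(1+(t+1)s)}{\Ga(1+ts)}\cdot
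\end{equation}
For $t,y>0$, introduce
$$j_t(y)=\frac{1}{4(t+1)^2\sinh^2\big(\frac{y}{2(t+1)}\big)}-\frac{1}{4t^2\sinh^2\big(\frac{y}{2t}\big)}\cdot$$
This function of $y$ is bounded and integrable. It is positive because $t\sinh(y/2t)$ decreases in $t$. The next formula is an instance of logarithmic complete monotonicity for Gamma ratios, a topic studied in general in \cite{KP}.

\begin{PROP}\label{CP}
For $t>0$ and $\Re s\ge0$ one has
\begin{equation}\label{dt}
\partial_t\log\EE[\Y_\a^s]=\int_0^\infty(e^{-sy}-1)\,j_t(y)\,dy.
\end{equation}
In particular, $\Y_\bt\preceq\Y_\a$ for $0<\bt\le\a<1$.
\end{PROP}

\begin{proof}
For $\Re s>0$, the left-hand side is $F_{t+1}(s)-F_t(s)$, where $F_t(s)=s(\psi(1+ts)-\log(ts))$. Integrating by parts in the classical formula
$$\psi(1+z)-\log z=\int_0^\infty e^{-zu}\left(\frac1u-\frac1{e^u-1}\right)du,$$
we get
$$F_t(s)=\frac1{2t}+\int_0^\infty e^{-sy}\left(\frac1{4t^2\sinh^2(y/2t)}-\frac1{y^2}\right)dy.$$
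Hence the two sides of (\ref{dt}) differ by a quantity independent of $s$. Both are continuous on $\Re s\ge0$ and vanish at $s=0$, so they are equal. Integrating in $t$ shows that $\Y_\a\elaw\Y_\bt\times e^{-T}$ with $T$ compound Poisson.
\end{proof}

For the branches we use the parameter $b=1/\a$ and write $\V_{b,\rho}=\X_{1/b,\rho}$, where $0<\rho\le 1\wedge b$. For $b\le b'$ and $\rho\ge\rho'$, Bochner's subordination gives
\begin{equation}\label{sub}
\V_{b,\rho}\preceq\V_{b',\rho},\qquad \V_{b,\rho}\preceq\V_{b,\rho'},\qquad \M_\rho=\V_{\rho,\rho}\preceq\V_{\rho',\rho'}=\M_{\rho'}.
\end{equation}
Indeed, by (\ref{momM}) and (\ref{momX}), the respective cofactors are $\M_{b/b'}^{-b'}$, $\M_{\rho'/\rho}^{\rho}\times\M_{\rho'/\rho}^{-\rho}$ and $\M_{\rho'/\rho}^{\rho}$.

Our last factorization is infinite, as are those of \cite{BS}. For $z_n=n/\a$ it recovers the theorem of \cite{S1} that $\log\Z_\a$ has a log-concave density when $\a\le1/2$.

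\begin{LEM}\label{LC}
Let $\a\in(0,1/2]$, and suppose that $\max\{2n,(n-1)/\a\}\le z_n\le n/\a$ for all $n\ge1$. On the imaginary axis,
\begin{equation}\label{prod}
\frac{\Ga(1+s)}{\Ga(1+\a s)}\prod_{n\ge1}\frac{1+s/z_n}{1+\a s/n}
\end{equation}
is the transform of a positive, smooth and log-concave density on $\rl$. If $z_1=2$, its product with $1+s$ is the transform of a probability measure.
\end{LEM}

\begin{proof}
The product converges because $\sum(1/z_n-\a/n)<\infty$. By Weierstrass' formula, (\ref{prod}) equals
$$\prod_{n\ge1}\frac{e^{c_ns}\,(1+s/z_n)}{\big(1+\frac{s}{2n-1}\big)\big(1+\frac{s}{2n}\big)}$$
for some real $c_n$. Up to a translation and a positive constant, the $n$-th factor is the transform of
$$e^{(2n-1)x}\big(1+(z_n-2n)(1-e^x)\big)\mathbf 1_{\{x<0\}},$$
which is log-concave. Since log-concavity is preserved by convolutions and weak limits, (\ref{prod}) is the transform of a log-concave law. As $z_{n+1}\ge n/\a$, the infinite product in (\ref{prod}) has modulus at most $|1+s/z_1|$ on the imaginary axis, so that (\ref{prod}) decays exponentially there. The density is thus real-analytic and, being log-concave, it cannot vanish. Finally, if $z_1=2$, the first factor is $e^{c_1s}/(1+s)$, which gives the last claim.
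\end{proof}

\section{Proof of Theorem A}

Let $\U$ be uniform on $(0,\pi)$. Kanter's factorization \cite{K} reads $\Y_\a\elaw\L/a_\a(\U)$, where
$$a_\a(u)=\left(\frac{\sin(\a u)}{\a\sin u}\right)^{\frac\a{1-\a}}\frac{\sin((1-\a)u)}{(1-\a)\sin u}\cdot$$
It extends to the endpoints with $a_0=1$ and $a_1(u)=ue^{1-u\cot u}/\sin u$. Thus
\begin{equation}\label{Kan}
f_\a(x)=\frac1\pi\int_0^\pi a_\a(u)\,e^{-xa_\a(u)}\,du
\end{equation}
is positive, analytic in $x>0$, and continuous in $\a\in[0,1]$.

Let $g_t$ be the density of $\log\Y_\a$. On the imaginary axis, (\ref{momY}) and its $t$-derivative decay exponentially, locally uniformly in $t>0$. We may therefore invert (\ref{dt}), and obtain
$$\partial_t\log g_t(x)=Q_t(x)-\int_0^\infty j_t(y)\,dy,\qquad Q_t(x)=\int_0^\infty\frac{g_t(x+y)}{g_t(x)}\,j_t(y)\,dy.$$
We will show that $Q_t$ is non-increasing for every $t>0$.

\subsection{The case $\a\le1/2$} By Lemma \ref{LC} with $z_n=n/\a$, the function $g_t$ is log-concave. Hence $g_t(x+y)/g_t(x)$ is non-increasing in $x$ for each $y>0$, and so is $Q_t$.

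\subsection{The case $\a>1/2$} Here $g_t$ is no longer log-concave \cite{S1}, and we use instead a property of $j_t$.

\begin{LEM}\label{J}
For $\gamma\in(1,2]$, the function
$$J_\gamma(v)=e^{2v}\left(\frac1{\sinh^2v}-\frac{\gamma^2}{\sinh^2(\gamma v)}\right)$$
is non-decreasing on $(0,\infty)$.
\end{LEM}

\begin{proof}
Fix $v>0$. Set $c(w)=w\coth w$, $d(w)=w^2/\sinh^2w$ and $P(w)=d(w)(c(w)-v)$. Then
$$J_\gamma'(v)=2e^{2v}v^{-3}\big(P(\gamma v)-P(v)\big).$$
Since $J_2(v)=e^{2v}/\cosh^2v$ is increasing, we have $P(2v)\ge P(v)$. From $wc'=c-d$ and $wd'=-2d(c-1)$ we obtain
$$wP'=d\,(c-1)\left(1+2v-2c+\frac{1-d}{c-1}\right).$$
The function $c>1$ is increasing. Moreover,
$$\frac{c-1}{1-d}=\frac{\sum_{n\ge2}(n-1)(2w)^{2n}/(2n)!}{\sum_{n\ge2}(2w)^{2n}/(2n)!}$$
is increasing, because the ratio of the coefficients increases with $n$. Hence $P'$ can only change sign from positive to negative. It follows that $P(\gamma v)\ge\min\{P(v),P(2v)\}=P(v)$.
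\end{proof}

Let $k$ be the density of $\log a_\a(\U)$ on $(0,\infty)$. By Proposition 3.1 in \cite{S2}, the normalized Kanter variable $a_\a(\U)^{\a-1}$ has an increasing density on $(0,1)$. Equivalently, $\tilde k(\xi)=e^{(1-\a)\xi}k(\xi)$ is decreasing. On the other hand,
$$\tilde\jmath(y)=e^{(1-\a)y}j_t(y)=\frac{(1-\a)^2}{4}\,J_{1/\a}\left(\frac{(1-\a)y}{2}\right)$$
is positive, and non-decreasing by Lemma \ref{J}. Consequently
$$\frac{(k*j_t)(\xi)}{k(\xi)}=\frac1{\tilde k(\xi)}\int_0^\xi\tilde k(u)\,\tilde\jmath(\xi-u)\,du$$
is non-decreasing in $\xi$. With $\ell(x)=e^{x-e^x}$, Kanter's factorization gives $g_t(x)=\int_0^\infty\ell(x+\xi)k(\xi)\,d\xi$, whence
$$Q_t(x)=\int_0^\infty\frac{(k*j_t)(\xi)}{k(\xi)}\;\frac{\ell(x+\xi)k(\xi)}{g_t(x)}\,d\xi.$$
The second factor is a probability density in $\xi$. It decreases stochastically as $x$ increases, because $\ell(x'+\xi)/\ell(x+\xi)$ decreases in $\xi$ for $x'>x$. Therefore $Q_t$ is non-increasing.

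\subsection{End of the proof} Integrating in $t$ shows that $f_\a/f_\bt$ is non-increasing for $0<\bt<\a<1$, and hence, by continuity, for $0\le\bt<\a\le1$. Being analytic and non-constant, the ratio is strictly decreasing.

For $\a\in(0,1]$, the function $a_\a$ is increasing and $a_\a(u)=1+\a u^2/2+O(u^4)$ at zero. Laplace's method in (\ref{Kan}) yields $f_\a(x)\sim e^{-x}/\sqrt{2\pi\a x}$ as $x\to\infty$. Since $f_0(x)=e^{-x}$, this gives the limit at infinity in all cases. If $\a<1$, the ratio is unbounded because $\EE[\Y_\a^{\a-1}]=\infty$ and $\EE[\Y_\bt^{\a-1}]<\infty$. This gives the limit at zero, the case $\a=1$ following by inserting an intermediate index. \qed

\subsection{Minors of higher order} Reverse regularity of order $n$ requires that $(-1)^{m(m-1)/2}\det(f_{\a_i}(x_j))\ge0$ for all increasing $m$-tuples $(\a_i)$ and $(x_j)$ with $m\le n$.

\begin{PROP}
For any $0<\a_1<\dots<\a_4<1$, there exist $0<x_1<\dots<x_4$ such that $\det(f_{\a_i}(x_j))<0$.
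\end{PROP}

\begin{proof}
Otherwise, the total positivity of $x^s$ and the Cauchy-Binet formula would give $\det(\EE[\Y_{\a_i}^{s_j}])\ge0$ for all $0<s_1<\dots<s_4$. Set $w=1/t-1/(t+1)$, which decreases with $\a$. By (\ref{momY}) and Stirling's series, as $s\to\infty$,
\begin{align*}
\sqrt\a\,(e/s)^s\,\EE[\Y_\a^s]&=\exp\left(-\frac w{12s}+\frac{w^3+3w^2}{360s^3}+O(s^{-5})\right)\\
&=\sum_{n=0}^3P_n(w)s^{-n}+O(s^{-4}).
\end{align*}
Here $P_n$ is a polynomial of degree $n$. The leading coefficients are $1$, $-1/12$, $1/288$ and $139/51840$, and their product is negative. Take $s_j=j/\eps$. Up to positive factors, our determinant equals
$$\eps^6\big(\det(P_n(w_i))\,\det(j^{-n})+O(\eps)\big).$$
The sequences $(w_i)$ and $(1/j)$ both decrease, so their Vandermonde determinants have the same sign. The last display is therefore negative for small $\eps$, a contradiction.
\end{proof}

\section{Proof of Theorem B}

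\subsection{The only if part} Write $\bar X=X/\EE[X^q]^{1/q}$. The ordering (\ref{cxq}) implies
\begin{equation}\label{momcx}
\EE[\bar X^s]\le\EE[\bar X'^s]\qquad\text{whenever } s/q\notin(0,1).
\end{equation}
If (i) fails, then $q<\a<\a'$ and $\EE[X^\a]=\infty$, which contradicts (\ref{momcx}) at $s=\a$. Next, (\ref{momX}) yields
\begin{equation}\label{res}
h_q(\a,\rho)=\lim_{s\downarrow-1}(1+s)\,\EE[\bar X^s].
\end{equation}
Thus (ii) follows from (\ref{momcx}) if $q>-1$. If $q\le-1$, then $\rho=\rho'=1$ and both sides of (ii) vanish.

\subsection{A positivity property}\label{pos} In this paragraph we fix $q>-1$ and $0<\rho\le b$, with $\rho<1$ and $qb<1$. For $a\in\{b,\rho,-\rho\}$, set
$$w_n(a)=\frac{|a|}{(n+a)(n-qa)}>0,\qquad\sigma(a)=\sum_{n\ge1}w_n(a),$$
and $e_a(x)=\sum_{n\ge1}w_n(a)e^{-nx/a}$ for $ax\ge0$. Define
$$\theta=\frac{\sigma(\rho)+\sigma(-\rho)}{\sigma(b)},\qquad r(x)=\begin{cases}e_{-\rho}(x)&\text{if }x\le0,\\ \theta e_b(x)-e_\rho(x)&\text{if }x\ge0.\end{cases}$$
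The choice of $\theta$ makes $r$ continuous. For $-1<\Re s<1/b$, its transform is the meromorphic function
\begin{equation}\label{R}
R(s)=\sum_{n\ge1}\left(\frac{\theta w_n(b)}{n/b-s}-\frac{w_n(\rho)}{n/\rho-s}+\frac{w_n(-\rho)}{n/\rho+s}\right).
\end{equation}

\begin{PROP}\label{Key}
On the strip $-1<\Re s<1/b$, the function
$$R(s)\,\frac{\Ga(2+s)}{\Ga(1+\rho s)}$$
is the transform of a positive measure.
\end{PROP}

When $\rho>1/2$, the Gamma ratio alone does not have this property. We will transfer to it finitely many zeros and poles of $R$, in the manner of the Wiener-Hopf factorizations of \cite{Ku}. Two lemmas are needed. The first one is used much as log-concavity to the left of the mode is used by Yamazato \cite{Y}.

\begin{LEM}\label{Shape}
Let $\phi(x)=e^{-x}r(x)$. There exists $x_0\in[0,\infty)$ such that $\phi'$ is positive and non-increasing on $(0,x_0)$, and non-positive on $(x_0,\infty)$. Moreover, $\phi\ge0$.
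\end{LEM}

\begin{proof}
For $x>0$ and $a\in[\rho,b]$, set
$$k_a(x)=\sum_{n\ge1}\frac{e^{-nx/a}}{n-qa}=\frac1a\int_0^\infty\frac{e^{qy}\,dy}{e^{(x+y)/a}-1}\cdot$$
Termwise differentiation gives
\begin{equation}\label{phip}
\phi'(x)=e^{-x}k_b(x)\left(\frac{k_\rho(x)}{k_b(x)}-\theta\right)
\end{equation}
and $-k_a'(x)=qk_a(x)+1/(a(e^{x/a}-1))$. Hence
$$\left(-\frac{k_a'(x)}{k_a(x)}-q\right)^{-1}=\int_0^\infty e^{qy}\,\frac{e^{x/a}-1}{e^{(x+y)/a}-1}\,dy.$$
The integrand increases with $a$, as is seen by logarithmic differentiation from the monotonicity of $u/(1-e^{-u})$. Thus $k_a'/k_a$ increases with $a$, and $k_\rho/k_b$ is non-increasing in $x$. Since $e^{-x}k_b(x)$ is positive and decreasing, (\ref{phip}) gives the first claim with some $x_0\le\infty$. As $\phi(0)>0=\phi(+\infty)$, we have $x_0<\infty$ and $\phi\ge0$.
\end{proof}

Write $\lbd_n=n/\rho$. The integers $n\ge1$ with $\lbd_n<n+1$ form a set $\{1,\dots,N\}$, with $N=0$ when $\rho\le1/2$.

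\begin{LEM}\label{Zeros}
For every $n\le N$, there exists $z_n\in(n+1,\lbd_{n+1})$ such that $R(-z_n)=0$.
\end{LEM}

\begin{proof}
Let $m=n+1\in(\lbd_n,\lbd_{n+1})$. The function $z\mapsto R(-z)$ is continuous on this interval and tends to $+\infty$ at its right end, so it suffices to show $R(-m)<0$. Since $k/b>q$ for $k\ge1$, the terms of (\ref{R}) involving $b$ sum at $s=-m$ to at most $(\sigma(\rho)+\sigma(-\rho))/(q+m)$. Therefore
\begin{align*}
(q+m)R(-m)&\le\sum_{k\ge1}\left(w_k(\rho)\,\frac{\lbd_k-q}{\lbd_k+m}+w_k(-\rho)\,\frac{\lbd_k+q}{\lbd_k-m}\right)\\
&=\sum_{k\in\mathbb Z\setminus\{0\}}\frac{\rho}{(k+\rho)(k+m\rho)}\\
&=\frac{\pi\big(\cot(\pi m\eps)-\cot(\pi\eps)\big)}{m-1}-\frac1{m\rho},
\end{align*}
where $\eps=1-\rho$. The inequality $\lbd_n<m$ means $m\eps<1$. Since the cotangent decreases on $(0,\pi)$, the last expression is negative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Key}]
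Set
$$\Pi(s)=\prod_{n=1}^N\frac{s+\lbd_n}{s+z_n}=1-\sum_{n=1}^N\frac{c_n}{s+z_n}\cdot$$
The interlacing $1<\lbd_1<z_1<\dots<\lbd_N<z_N<\lbd_{N+1}$ gives $c_n>0$ and $\Pi(-1)>0$. The product $R\,\Pi$ is the transform of the continuous function
$$v(x)=r(x)-\sum_{n=1}^Nc_n\int_0^\infty e^{-z_ny}\,r(x+y)\,dy.$$
We claim that $v\ge0$. For $x\le0$, splitting the integral at $y=-x$ gives
$$\int_0^\infty e^{-z_ny}\,r(x+y)\,dy=e^{z_nx}R(-z_n)+\sum_{k\ge1}\frac{w_k(-\rho)\,e^{\lbd_kx}}{z_n-\lbd_k}\cdot$$
Since $R(-z_n)=0$, we get
$$v(x)=\sum_{k\ge1}w_k(-\rho)\,\Pi(-\lbd_k)\,e^{\lbd_kx}\ge0,\qquad x\le0,$$
because $\Pi(-\lbd_k)$ is zero for $k\le N$ and positive for $k>N$. For $x\ge0$, write
$$e^{-x}v(x)=\phi(x)-\int_0^\infty\phi(x+y)\,\mu(dy),\qquad\mu(dy)=\sum_{n=1}^Nc_ne^{(1-z_n)y}\,dy.$$
The positive measure $\mu$ has mass $1-\Pi(-1)<1$. On $[x_0,\infty)$ the function $\phi$ is non-negative and non-increasing, so that $v\ge0$ there. For $x\in(0,x_0)$, Lemma \ref{Shape} gives $\phi'(x+y)\le\phi'(x)$ for all $y>0$, whence
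$$(e^{-x}v(x))'\ge\Pi(-1)\,\phi'(x)\ge0.$$
As $v(0)\ge0$, the claim follows.

It remains to check that
$$\frac{\Ga(2+s)}{\Ga(1+\rho s)\,\Pi(s)}=\rho^N\,\frac{\Ga(N+2+s)}{\Ga(N+1+\rho s)}\,\prod_{n=1}^N\left(1+\frac{z_n-n-1}{s+n+1}\right)$$
is also the transform of a positive measure. This holds for each factor of the product, because $z_n>n+1$. Besides, by (\ref{momM}),
$$\frac{\Ga(N+2+s)}{\Ga(N+1+\rho s)}=\rho\,\EE[\M_\rho^{N+2+s}]\;\frac{\Ga(\rho(N+2)+\rho s)}{\Ga(N+1+\rho s)}\cdot$$
We have $\rho(N+2)\le N+1$ by the definition of $N$. The last ratio is hence either $1$ or a positive multiple of a Beta integral, which completes the proof.
\end{proof}

\subsection{The if part} Assume (i) and (ii), and write $X=\V_{b,\rho}$, $X'=\V_{b',\rho'}$. If $b>b'$, then $\rho=b$ by (i), and (\ref{sub}) gives $X\preceq\V_{b',b'}\preceq X'$. If $b\le b'$ and $\rho\ge\rho'$, it gives $X\preceq\V_{b',\rho}\preceq X'$. We may therefore suppose
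$$b\le b'\qquad\text{and}\qquad\rho<\rho'.$$
Then $\rho<1$, so that $q>-1$ and, by (ii), $\rho'<1$.

We also have $\rho'<b'$. Otherwise (\ref{sub}) would give $X'\preceq\V_{b,b}\preceq X$, that is $X\elaw X'\times W$, with $W$ non-constant. By (\ref{res}) and the strict inequality between power means, we would get
\begin{equation}\label{strict}
\frac{h_q(\a,\rho)}{h_q(\a',\rho')}=\EE[W^{-1}]\,\EE[W^q]^{1/q}>1,
\end{equation}
contrary to (ii). The finiteness of $\EE[X'^q]$ now forces $qb'<1$.

We will move along a level curve of $h_q$. For $a\in[-\rho',b']$, let $\Lambda(a)=\log\Ga(1+a)+q^{-1}\log\Ga(1-qa)$. With $\sigma$ defined as above, $\Lambda'(a)=(1+q)\,\mathrm{sgn}(a)\,\sigma(a)$. The function
$$H(a,u)=\Lambda(a)-\Lambda(u)-\Lambda(-u),\qquad 0<a\le b',\quad 0<u\le\rho',$$
increases in $a$, decreases in $u$, and equals $\log h_q(1/a,u)$ when $u\le a$. For $u\in[\rho,\rho']$, we have by (ii)
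$$H(b,u)\le H(b,\rho)\le H(b',\rho')\le H(b',u).$$
Hence there is a unique $b_u\in[b,b']$ with $H(b_u,u)=H(b,\rho)$. Since $H(u,u)=-\Lambda(-u)\le H(\rho,\rho)\le H(b,\rho)$, we have $b_u\ge u$. Paragraph \ref{pos} thus applies to the pair $(b_u,u)$, and we denote by $\theta_u$ and $R_u$ the corresponding objects. By implicit differentiation, $db_u/du=\theta_u$. The family $X_u=\V_{b_u,u}$ satisfies $X_\rho=X$ and $X_{\rho'}\preceq X'$, so it suffices to prove $\bar X_\rho^q\cx\bar X_{\rho'}^q$.

Fix $c\in(q\vee0,1/b')$, and let $G_u(s)=\EE[\bar X_u^s]$ for $\Re s=c$. By (\ref{momX}),
$$\log G_u(s)=\log\Ga(1+s)+\Phi_s(b_u)-\Phi_s(u)-\Phi_s(-u),$$
where $\Phi_s(a)=\log\Ga(1-as)-(s/q)\log\Ga(1-qa)$. The partial fraction expansion of $\psi$ gives
\begin{align*}
\Phi_s'(a)&=s(s-q)\sum_{n\ge1}\frac a{(n-qa)(n-as)}\\
&=s(s-q)\left(\mathrm{sgn}(a)\,\sigma(a)+(1+s)\sum_{n\ge1}\frac{|a|\,w_n(a)}{n-as}\right).
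\end{align*}
When we differentiate in $u$, the terms in $\sigma$ cancel by the definition of $\theta_u$, and there remains
\begin{equation}\label{dG}
\partial_uG_u(s)=s(s-q)\,(1+s)R_u(s)G_u(s).
\end{equation}
Moreover, for some $C_u>0$,
$$(1+s)R_u(s)G_u(s)=C_u^s\;\EE\big[\M_{u/b_u}^{-b_us}\big]\;R_u(s)\,\frac{\Ga(2+s)}{\Ga(1+us)}\cdot$$
By Proposition \ref{Key}, this is a positive definite function of $\Im s$.

Finally, let $T_u(x)=\EE[(\bar X_u^q-e^{qx})_+]$ if $q>0$, and $T_u(x)=\EE[(e^{qx}-\bar X_u^q)_+]$ if $q<0$. In both cases Fubini's theorem gives
$$\int_\rl e^{(s-q)x}\,T_u(x)\,dx=\frac{|q|\,G_u(s)}{s(s-q)}\cdot$$
By (\ref{dG}),
$$\int_\rl e^{(s-q)x}\big(T_{\rho'}(x)-T_\rho(x)\big)\,dx=|q|\int_\rho^{\rho'}(1+s)R_u(s)G_u(s)\,du.$$
The right-hand side is positive definite in $\Im s$, so that $T_{\rho'}\ge T_\rho$ by Bochner's theorem and continuity. Since $\bar X_\rho^q$ and $\bar X_{\rho'}^q$ both have mean one, this is the required convex ordering. \qed

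\begin{REM}
The computation (\ref{strict}) shows that two distinct laws with the same positive value of $h_q$ are never comparable for $\preceq$. Thus the ordering along the level curves cannot come from a multiplicative factorization.
\end{REM}

\section{Proof of Theorem C}

\subsection{The only if part} For $\a\in[0,1)$, the density of $\M_\a$ is the Wright function
\begin{equation}\label{Wr}
\sum_{n\ge0}\frac{(-x)^n}{n!\,\Ga(1-\a-\a n)}=\frac{1-\kappa_\a x+O(x^2)}{\Ga(1-\a)},
\end{equation}
see e.g. \cite{FS1}. If $c\M_\a\lr\M_\bt$, then at zero the ratio of the densities is at least one and has a non-positive derivative. This reads
$$c\,\Ga(1-\a)\le\Ga(1-\bt)\qquad\text{and}\qquad c\,\kappa_\bt\le\kappa_\a.$$
Observe that $\kappa_\a$ has the sign of $1-2\a$. If $\a<1/2$, we are done. If $\a\ge1/2$, the two inequalities force $\bt\ge1/2$ and $|\kappa_\a|\Ga(1-\a)\le|\kappa_\bt|\Ga(1-\bt)$. This is impossible, because
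$$|\kappa_\a|\,\Ga(1-\a)=(2\a-1)\int_0^1(x(1-x))^{-\a}\,dx$$
is strictly increasing on $[1/2,1)$.

\subsection{The if part} Let $\a<1/2$. By Lemma \ref{LC}, $\log\M_\a$ has a log-concave density, so that $c\M_\a\lr c'\M_\a$ for $c\le c'$. It is hence enough to show $\kappa_\a\M_\a\lr\kappa_\bt\M_\bt$. By the continuity of (\ref{Wr}) in the parameter, we may suppose $\bt>0$. Let now $g_\a$ be the density of $\log(\kappa_\a\M_\a)$. As in Section 3, it suffices to prove that $Q=-\partial_\a\log g_\a$ is non-decreasing for every $\a\in(0,1/2)$, and we may differentiate under the Fourier inversion integral.

Put $\eps=1-2\a$. The transform of $Qg_\a$ is $m\hat g_\a$, where
$$m(s)=s\big(\psi(1+\a s)-c_0\big),\qquad c_0=\partial_\a\log\kappa_\a=2\psi(\eps)-\psi(1-\a).$$
The expansion
$$m(s)=(\psi(1)-c_0)s+\sum_{n\ge1}\left(\frac sn-\frac s{n+\a s}\right)$$
will be used below. Our normalization gives
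$$m(-1)=m(-2)=\lbd_0,\qquad\text{where}\quad\lbd_0=2\big(\psi(\eps)-\psi(1-\a)\big)<0.$$
More generally,
\begin{equation}\label{m2n}
m(-2n)\le\lbd_0\qquad\text{for all integers } 1\le n<1/\eps.
\end{equation}
Indeed, for such $n$,
$$\psi(1-2n\a)=\psi(n\eps)+\sum_{i=1}^{n-1}\frac1{i-n\eps}\ge\psi(\eps),$$
whence $m(-2n)\le2n(c_0-\psi(\eps))=n\lbd_0\le\lbd_0$.

Fix $\lbd\ge\lbd_0$. Since $m(+\infty)=+\infty$, we can choose $s_0\ge-1$ with $m(s_0)=\lbd$, and we take $s_0=-1$ if $\lbd=\lbd_0$. Consider
$$\Psi(s)=\frac{m(s)-\lbd}{s-s_0}=\psi(1)-c_0+\sum_{n\ge1}\left(\frac1n-\frac n{(n+\a s_0)(n+\a s)}\right).$$
This real meromorphic function maps the upper half-plane into itself. It increases from $-\infty$ to $+\infty$ on $I_1=(-1/\a,\infty)$ and on each $I_n=(-n/\a,-(n-1)/\a)$, $n\ge2$. Its zeros are therefore simple, with exactly one zero $-z_n$ in each $I_n$.

We claim that $z_n\ge2n$ for all $n$. If $n\eps\ge1$, then $z_n>(n-1)/\a\ge2n$. If $n\eps<1$, then $-2n\in I_n$, and (\ref{m2n}) gives $\Psi(-2n)\ge0$, which means $z_n\ge 2n$. In particular $\Psi(0)>0$.

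A real meromorphic function preserving the upper half-plane is, up to a constant, the product of the quotients formed with its interlacing zeros and poles - see Theorem 1 in Chapter VII of \cite{L}. Here this reads
$$\Psi(s)=\Psi(0)\prod_{n\ge1}\frac{1+s/z_n}{1+\a s/n}\cdot$$
By Lemma \ref{LC}, $\Psi\hat g_\a$ is the transform of a positive, smooth and log-concave function $\varphi$. Inverting $(m(s)-\lbd)\hat g_\a(s)=(s-s_0)\hat\varphi(s)$, we get
$$(Q-\lbd)\,g_\a=\varphi\left(-\frac{\varphi'}{\varphi}-s_0\right).$$
The bracket is non-decreasing. Hence, for every $\lbd\ge\lbd_0$ and $x<y$,
\begin{equation}\label{up}
Q(x)>\lbd\quad\Longrightarrow\quad Q(y)>\lbd.
\end{equation}
For $\lbd=\lbd_0$ we have $s_0=-1$ and $z_1=2$, so that $Q\ge\lbd_0$ everywhere by the last assertion of Lemma \ref{LC}. We may thus take $\lbd=Q(y)$ in (\ref{up}), which shows $Q(x)\le Q(y)$. \qed

\section{Applications of the main results}

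\subsection{Pointwise bounds for positive stable densities} Let $p_\a$ be the density of $\Z_\a$, and put $\xi=(1-\a)(\a/x)^{\a/(1-\a)}$. The classical saddlepoint equivalent of $p_\a(x)$ at zero is
$$p_\a^*(x)=\frac1{(1-\a)x}\sqrt{\frac{\a\xi}{2\pi}}\;e^{-\xi}.$$

\begin{COR}
For each fixed $\xi>0$, the ratio $p_\a(x)/p_\a^*(x)$ is strictly increasing in $\a\in(0,1)$. In particular, on the whole half-line, $p_\a<p_\a^*$ if $\a<1/2$ and $p_\a>p_\a^*$ if $\a>1/2$.
\end{COR}

\begin{proof}
The ratio is $\sqrt{2\pi\a\xi}\,e^\xi f_\a(\xi)$, which equals $1$ for $\a=1/2$. By Theorem A, $\sqrt\a f_\a>\sqrt\bt f_\bt$ whenever $\bt<\a$.
\end{proof}

\subsection{Unequal powers} The convex ordering in Theorem A of \cite{S2} involves the exponents $-\a/(1-\a)$, which vary with $\a$. Section 2 allows us to treat all pairs of exponents.

\begin{COR}
Let $\a,\bt\in(0,1)$, and let $p<\a$ and $q<\bt$ be non-zero. Then
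$$\frac{\Z_\a^p}{\EE[\Z_\a^p]}\;\cx\;\frac{\Z_\bt^q}{\EE[\Z_\bt^q]}\quad\Longleftrightarrow\quad\frac qp\ge\frac\bt\a\,\max\left\{1,\frac{1-\a}{1-\bt}\right\}.$$
\end{COR}

\begin{proof}
Set $A=|p|/\a$, $D=(1-\a)A$, $A'=|q|/\bt$ and $D'=(1-\bt)A'$. The condition means $pq>0$, $A\le A'$ and $D\le D'$.

Suppose that the ordering holds, so that the moments of order $s\notin(0,1)$ are ordered. The left-hand one is infinite at $s=\a/p$. This forces $q\a/p\ge\bt$, that is $pq>0$ and $A\le A'$. As $ps\to-\infty$, the logarithms of the two moments are equivalent to $D|s|\log|s|$ and $D'|s|\log|s|$, whence $D\le D'$.

Conversely, the number $\gamma=1-D/A'$ lies in $[\a\vee\bt,1)$. Up to multiplicative constants, Proposition \ref{CP} and (\ref{sub}) give
$$\Z_\a^{-|p|}=\Y_\a^D\;\preceq\;\Y_\gamma^D=\M_\gamma^{A'}\;\preceq\;\M_\bt^{A'}=\Z_\bt^{-|q|}.$$
Since $pq>0$, we obtain $\Z_\a^p\preceq\Z_\bt^q$.
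\end{proof}

\subsection{Monotone paths of stable branches} In the $(\rho,\a)$-plane, the admissible parameters with $\a>1$ lie under a ``roof'', whose right half is the curve $\a\rho=1$. The paper \cite{S2} ends with the following conjecture. For each $\a_0\in(1,2)$, there should be a ``subroof'' $\rho\mapsto\a(\rho)$ with $\a(0)=\a(1)=1$ and $\a(1/2)=\a_0$, along which the normalized branches are non-increasing for the convex order.

\begin{COR}
Let $\a(\cdot)$ be a function on an interval $I\subset(0,1)$ such that $1<\a(\rho)<1/\rho$. The family $\X_{\a(\rho),\rho}/\EE[\X_{\a(\rho),\rho}]$ is non-increasing on $I$ for the convex order if and only if $\a(\cdot)$ is non-decreasing.
\end{COR}

\begin{proof}
Necessity is condition (i) of Theorem B, and sufficiency follows from (\ref{sub}).
\end{proof}

Hence any increasing curve can serve as the left half of a subroof, but there is no right half lying strictly under the roof. By condition (i), the index can only start to decrease once the path has reached the roof itself.

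\end{document}
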